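\documentclass{amsart}

\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A Hermitian Pfister theorem holds in one variable and fails in several}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} We decide when the number of Hermitian squares needed to write some multiple
of a Hermitian polynomial can be bounded in terms of its degree $d$. In one complex variable
$6d+1$ squares suffice whenever finitely many do, and $2d+5$ suffice when there is no repeated factor.
Almost every positive polynomial requires at least $d+1$. In two or more variables there is no bound, even for $d=2$.
The upper bounds follow from a Pfister theorem on real algebraic curves in ${\bf C}$, in which
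the number of squares is independent of the degree of the positive polynomial being represented.

\medskip

\noindent
{\bf AMS Classification Numbers}: 12D15, 14P05, 15B57, 30E10, 32V15.

\end{abstract}

\section{Introduction}

By Artin [A], a non-negative polynomial in $n$ real variables becomes a sum of squares after multiplication
by a suitable nonzero square. By Pfister [Pf], $2^n$ squares are enough.
This paper concerns the corresponding count for Hermitian squares.

A polynomial $r(z,{\overline w})=\sum c_{\alpha\beta}z^\alpha{\overline w}^\beta$ on ${\bf C}^n\times{\bf C}^n$ is
{\it Hermitian} if the matrix $(c_{\alpha\beta})$ is. Its {\it rank} is the rank of this matrix, and its {\it degree}
will always mean its degree in $z$. A {\it squared norm} is a polynomial
$\langle f(z),f(w)\rangle$, written $||f||^2$, where $f$ is a holomorphic polynomial map.
Its rank is the least possible number of components of $f$.
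When $r$ divides a nonzero squared norm, we put
$$ \lambda(r)=\min\{\,{\rm rank}\,||f||^2 \ :\ f\ne 0 \ \text{ and }\ r \text{ divides } ||f||^2\,\}. $$
Let $L(n,d)$ be the supremum of $\lambda(r)$ over all such Hermitian $r$ of degree at most $d$ in $n$ variables.

D'Angelo and Lebl [DL] proved that every nonzero polynomial multiple of $(1+||z||^2)^d$ has rank at least ${n+d\choose d}$.
Thus $\lambda(r)$ cannot be bounded by the dimension alone. Al Helal and Lebl [AL] extended this lower bound
to powers of other polynomials of degree one. The problem of what bounds on $\lambda(r)$ do hold is raised in [DL],
and finding $\lambda(r)$ is Question 1 in D'Angelo's survey [D].

The general upper bounds known to us come from the theorem of Quillen [Q] and Catlin--D'Angelo [CD],
made effective in [TY] and [DZ]. They tend to infinity as $r$ approaches a polynomial with a zero.
The discussion in [D] suggests that no bound depends only on dimension and degree.
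For $\lambda(r)$ this turns out to be true in several variables and false in one.
We state this conclusion first, and then the two theorems which imply it.

\begin{corollary} Let $n,d\ge1$. Then $L(n,d)$ is finite if and only if $n=1$ or $d=1$. More precisely:

(a) $d+1\le L(1,d)\le 6d+1$.

(b) If $r$ has degree $d$ in one variable, has no repeated factor, and divides a nonzero squared norm, then $\lambda(r)\le 2d+5$.
For almost every $r$ of degree $d$ whose bihomogenization is positive,
$$ d+1\le \lambda(r)\le 2d+5. $$

(c) $L(n,1)=n+1$, and $L(n,d)=\infty$ when $n\ge2$ and $d\ge2$.
\end{corollary}

The example in [DL] therefore has the largest possible order of growth in one variable.
We do not determine the exact value of $L(1,d)$; see Remark 3.1.

In our main theorem $r$ may have zeros. The conclusion has the feature that distinguishes Pfister's theorem:
the number of squares does not depend on the polynomial $P$ being represented.

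\begin{theorem} Let $r$ be a Hermitian polynomial of degree $d\ge1$ in one variable in which
the coefficient of $|z|^{2d}$ is not zero. Let $m$ be the largest multiplicity of an irreducible factor of $r$,
and let $M=\{z: r(z,{\overline z})=0\}$, which may be empty. Assume that $dr\ne0$ on $M$, and that
$r(z,{\overline w})\ne0$ whenever $z$ and $w$ are distinct points of $M$. Put
$$ N=2d+4m+1. $$
Let $P$ be a Hermitian polynomial, of any degree, that is positive on $M$. Then there are
a polynomial $g\ne0$ without zeros on $M$ and a polynomial map $f:{\bf C}\to{\bf C}^N$, not identically $0$, such that
$$ |g|^2P-||f||^2 \ \text{ is divisible by } r. \eqno (1) $$
\end{theorem}

The upper bounds in Corollary 1.1 come from the case where $M$ is empty and $P=0$.
When $M$ is a circle, the Fej\'er--Riesz theorem gives (1) with one square.
The hypothesis on pairs of points cannot be dropped, since (1) imposes a Cauchy--Schwarz inequality
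on $P$ at each pair in $M$ with $r(z,{\overline w})=0$; this obstruction is discussed by Putinar and Scheiderer [PS].

Taking $P=C-|z|^2$ with $C$ large, we see that for irreducible $r$ as in the theorem the rational map $(z,f/g)$ embeds $M$ in a sphere
in ${\bf C}^{2d+6}$. By contrast, Huang, Li, and Xiao [HLX] found compact strongly pseudoconvex hypersurfaces
of one fixed degree in ${\bf C}^2$ that cannot all be embedded in one sphere.
The next result exhibits similar behavior for multiples of positive polynomials.

\begin{theorem} Let $n\ge2$ and $0<\theta<\pi$. The polynomial
$r_\theta=||z||^4-2\cos\theta\,||z||^2+1$ divides a nonzero squared norm, and
$\lambda(r_\theta)>\sqrt{2\pi/\theta}$. \end{theorem}

To prove Theorem 1.1 we first solve (1) with a smooth map in place of a rational one.
We then replace the Cauchy--Green integral of this map by a Riemann sum,
and remove the resulting error without adding components.
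Several ideas are borrowed. The first step adapts the sequential construction of orthogonal representations
of finite graphs due to Lov\'asz, Saks, and Schrijver [LSS]. Trading a failure of holomorphy for many small poles
goes back to Runge, and has nonlinear versions due to Donaldson [Do] and Gournay [G].
The final correction follows the pattern of Nash's embedding theorem [N].
The degree estimate in the proof of Theorem 1.2 is modeled on Meylan's estimate for sphere maps [M].

\section{Proof of Theorem 1.1}

Put $e=\max(d,\deg P)$ and $\ell=d+2m$, so that $N=2\ell+1$. Note that $M$ is compact.
We work on the Riemann sphere ${\bf P}^1$, regarding $r$ and $P$ as bihomogeneous of degrees $d$ and $e$.
Then $r(\infty,\overline\infty)\ne0$.
A {\it holomorphic map} on an open set in ${\bf P}^1$ will mean a section of ${\mathcal O}(e)^N$, that is, a holomorphic
${\bf C}^N$-valued function which is $O(|z|^e)$ at $\infty$ if that point belongs to the set.
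Divisibility by $r$ on an open set in ${\bf P}^1\times{\bf P}^1$ means that, in local trivializations,
the quotient is holomorphic in $(z,{\overline w})$.

No nonconstant factor of $r$ depends on only one of the two variables. Otherwise, by symmetry, $r$ would have a
factor $|z-a|^2$, and $dr$ would vanish at the point $a$ of $M$.
Hence, for each $y\in{\bf P}^1$, the zeros of $r(\cdot,{\overline y})$ form a divisor $Z_y$ of degree $d$.
We have $w\in Z_y$ if and only if $y\in Z_w$.

A {\it system} is a finite family of compact sets $K_\alpha\subset{\bf P}^1$, together with holomorphic maps $p_\alpha$
defined near $K_\alpha$, such that the following hold.

\medskip

(A) For all $\alpha,\beta$, the function $\langle p_\alpha(z),p_\beta(w)\rangle-P(z,{\overline w})$ is divisible by $r$
near $K_\alpha\times K_\beta$.

(B) For each $y\in{\bf P}^1$, the following vectors, taken over all $\alpha$, are linearly independent:
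$$ p_\alpha^{(j)}(w),\qquad w\in K_\alpha\cap Z_y,\quad 0\le j<{\rm mult}_w Z_y. \eqno (2) $$

\medskip

Condition (B) does not depend on the local coordinates and trivializations used.
We need a version of it that varies analytically with $y$.
Fix $x\in{\bf P}^1$, and let $w_0\in K_\alpha$ have multiplicity $\mu>0$ in $Z_x$.
For $(w,y)$ near $(w_0,x)$, the function $r(w,{\overline y})$ is a unit times a Weierstrass polynomial of degree $\mu$ in $w$.
Divide $p_\alpha(w)$ by this polynomial. The remainder has $\mu$ coefficients in ${\bf C}^N$, each holomorphic in ${\overline y}$.
Let $A(y)$ be the matrix whose columns are these coefficients, for all pairs $(\alpha,w_0)$.

By Hermite interpolation, the columns belonging to $(\alpha,w_0)$ are related by an invertible linear transformation
to the derivatives of $p_\alpha$, taken as in (2), at the points of $Z_y$ near $w_0$.
Thus (B) holds at $x$ if and only if $A(x)$ is injective.
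For $y$ near $x$, every point of $Z_y$ in or sufficiently close to $K_\alpha$ is near one of the points $w_0$.
Hence injectivity of $A(y)$ implies (B) at $y$.
It follows by compactness that a system remains a system when the sets $K_\alpha$ are slightly enlarged.

\begin{proposition} Suppose that we are given a system, a point $x\in{\bf P}^1$, and a polynomial $F(z,{\overline w})$
of degree at most $e$ in each variable. Let $b$ be the number of vectors (2) at $y=x$, and put $t=N-b$.
There are a coordinate disc $U$ about $x$ and holomorphic maps $s_0,\dots,s_t$ on $U$, with $s_1,\dots,s_t$ independent
at each point, having the following property. If $v=s_0+\sum_{i=1}^t c_is_i$ with $c_i$ holomorphic on $U$, then
$$ \langle v(z),p_\alpha(w)\rangle-F(z,{\overline w}) \eqno (3) $$
is divisible by $r$ near $U\times K_\alpha$ for every $\alpha$.
\end{proposition}

\begin{proof} For small $U$, the zeros of $r$ in $U\times K_\alpha$ lie in the neighborhoods
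on which we performed Weierstrass division. There (3) is divisible by $r$ exactly when its remainder vanishes.
These conditions form a linear system $A(z)^*v(z)=B(z)$ of $b$ equations, where $A(z)^*$ and $B(z)$ are holomorphic in $z$.
By (B), the matrix $A(z)^*$ is surjective near $x$. Take for $s_0$ a holomorphic solution and for $s_1,\dots,s_t$ a holomorphic
frame of the kernel. \end{proof}

\begin{proposition} There is a system for which the interiors of the $K_\alpha$ cover ${\bf P}^1$. \end{proposition}

\begin{proof} The sets $K_\alpha$ will be bounded by circles, and we first explain how to position these circles.
For all but finitely many $y$, the points of $Z_y$ have multiplicity at most $m$.
Let $\Sigma$ be the finite set of points having multiplicity greater than $m$ in some $Z_y$.
Given a finite family of circles on ${\bf P}^1$, let $\iota(y)$ count the pairs $(w,\gamma)$, where $w$ is a point of $Z_y$
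and $\gamma$ is a circle of the family through $w$. Call the family {\it general} if its circles miss $\Sigma$ and
the semialgebraic set $\{\iota\ge j\}$ has real dimension at most $2-j$ for $j=1,2,3$. In particular $\iota\le2$ everywhere.

Suppose that we add finitely many circles to a general family. For fixed $y$ and $i\le3$, requiring $i$ incidences with the
added circles is a condition of codimension at least $i$ on their parameters, because up to three distinct points impose
independent conditions on a circle. The points $y$ having at least $j$ incidences with the old circles form a set of dimension at most $2-j$.
For generic parameters, the points $y$ with both properties therefore form a set of dimension at most $2-i-j$.
Thus an arbitrarily small perturbation of the added circles makes the enlarged family general.

We next define $K_0$ and $p_0$; if $M$ is empty we let $K_0$ be empty.
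Put $\nu(z)=(1,z,\dots,z^{d-1},0,\dots,0)\in{\bf C}^N$.
Since $M$ is a real-analytic curve, the positive real-analytic function $\sqrt P/||\nu||$ on $M$ extends to a
nowhere vanishing holomorphic function $s$ near $M$. Put $p_0=s\nu$.
Then $\langle p_0(z),p_0(w)\rangle-P(z,{\overline w})$ vanishes on the diagonal of $M$.
Near this diagonal, $r$ is a defining function of a smooth complex curve in the variables $(z,{\overline w})$, and the diagonal is a real curve in it.
Hence the difference is divisible by $r$ there. At the other points of $M\times M$ we have $r\ne0$.
Thus (A) holds on $K_0\times K_0$, where $K_0$ is a finite union of small closed discs whose interiors cover $M$
and whose boundaries form a general family. Condition (B) holds by Hermite interpolation.

Each later set will have the form
$$ K_\alpha={\overline D_\alpha}\setminus(\text{the union of all earlier open discs}), \eqno (4) $$
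where $D_\alpha$ is an open disc, and the family of all boundary circles will be kept general.
If $w$ lies in several of the sets $K_\alpha$, then it lies on a boundary circle belonging to each of them except possibly the last.
The number of vectors (2) is therefore always at most
$$ d+m\,\iota(y)\le \ell. \eqno (5) $$

The complement of the open discs used for $K_0$ is covered by finitely many compact sets $S$ such that $r$ has no zeros on $S\times S$.
It suffices to show that the system can be extended so as to cover one more such $S$.
Apply Proposition 2.1, with $F=P$, to the existing system at each point of $S$. By (5), we have $t\ge\ell+1$.
Cover $S$ by finitely many discs $D_\alpha$, each with closure inside one of the resulting sets $U$.
Choose them so small that $r\ne0$ on ${\overline D_\alpha}\times{\overline D_\beta}$ for all new indices $\alpha,\beta$, equal or not.
Perturb them to keep the family of circles general, and define $K_\alpha$ by (4). On $U$ we take
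$$ p_\alpha=s_0+\sum_{i=1}^t c_is_i, $$
where the $c_i$ are polynomials of degree less than $d$ in the coordinate on $U$.
Condition (A) holds for every choice of $c=(c_i)\in{\bf C}^{td}$.
We choose the new maps $p_\alpha$ one at a time, and we claim that almost every $c$ preserves (B).

Fix $x\in{\bf P}^1$. For $y$ near $x$ form the matrix $A(y,c)$ for the family including $p_\alpha$.
It has at most $\ell$ columns. The columns not involving $p_\alpha$ are independent.
For fixed $y$, replace the other columns by the vectors $p_\alpha^{(j)}(w)$, listed at each point $w$ in order of increasing $j$.
There are at most $d$ of these, so the corresponding numbers $c_i^{(j)}(w)$ are independent linear functions of $c$. Also
$$ p_\alpha^{(j)}(w)=\sum_{i=1}^t c_i^{(j)}(w)s_i(w)+(\text{terms involving only } c_i^{(k)}(w) \text{ with } k<j). $$
Given the data determining its predecessors, each of these vectors is thus an injective affine function of $t$ free parameters.
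Its predecessors span a space of dimension at most $\ell-1$.
Lying in that span is a condition of complex codimension at least $t-\ell+1\ge2$.

Consequently the analytic set of $({\overline y},c)$ where $A(y,c)$ is not injective has dimension at most $td-1$.
Its projection to ${\bf C}^{td}$ has measure zero. Finitely many neighborhoods of points $x$ cover ${\bf P}^1$, and the claim follows.

After finitely many steps the sets $K_\alpha$ cover ${\bf P}^1$. Enlarging them slightly completes the proof. \end{proof}

Fix such a system. Let $\chi_\alpha$ be a smooth partition of unity, subordinate to the interiors of the $K_\alpha$ and constant near $\infty$.
Put $p=\sum\chi_\alpha p_\alpha$. Then $p$ does not vanish on ${\bf C}$, by (B).

Suppose that $v_i$ are holomorphic maps on finitely many open sets $U_i$ covering ${\bf P}^1$, and that
$\langle v_i(z),p_\alpha(w)\rangle-F=r\,k_{i\alpha}$ near $U_i\times K_\alpha$.
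Let $\psi_i$ be a subordinate partition of unity, constant near $\infty$. Then
$$ \langle v(z),p(w)\rangle-F(z,{\overline w})=r(z,{\overline w})\,k(z,w), \eqno (6) $$
where $v=\sum\psi_iv_i$ and $k=\sum\psi_i(z)\chi_\alpha(w)k_{i\alpha}$ are smooth.

We use (6) in two ways. First, by (A), it holds with $v=p$ and $F=P$.
Second, by Proposition 2.1, it can be solved for each monomial $F=z^i{\overline w}^j$ with $0\le i,j\le e$.
In the second case we may also take the $\psi_i$ constant near any prescribed point.
By compactness we can therefore fix a finite list of identities (6), including the one for $(p,P)$, with the following property.
For each such monomial $F$ and each $a\in{\bf C}$, the list contains an identity for $F$ in which $v$ and $k$ are holomorphic in $z$ near $a$.

Choose $T$ so large that, throughout the list, $v$ and $k$ are holomorphic in $z$ for $|z|>T-1$,
and $k$ is antiholomorphic in $w$ for $|w|>T-1$.
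At infinity $v$ has growth of order at most $e$, and $k$ has growth of order at most $e-d$ in each variable.
From now on, constants may depend on all these data, but not on the small parameter $\epsilon$ which we now introduce.
We write $O(\epsilon^\infty)$ for a quantity that is $O(\epsilon^j)$ for every $j$.

For $\tau\in[0,\epsilon]$, let $\Lambda$ be the set of points of $\tau+\epsilon{\bf Z}[i]$ in the disc $|z|\le T$.
When $\epsilon$ is small we can choose $\tau$ so that
$$ |r(a,{\overline b})|\ge\epsilon^{12d}\qquad\text{for all } a,b\in\Lambda. \eqno (7) $$
Indeed, for fixed $a',b'\in\epsilon{\bf Z}[i]$, the expression $r(a'+\tau,\overline{b'}+\tau)$ is a polynomial of degree $2d$
in the real variable $\tau$, and its leading coefficient is the coefficient of $|z|^{2d}$ in $r$.
Its modulus is less than $\epsilon^{12d}$ only within distance $O(\epsilon^6)$ of its roots.
There are $O(\epsilon^{-4})$ relevant pairs, so the excluded values of $\tau$ have measure $O(\epsilon^2)$.

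Let $W$ be the space of polynomials of degree at most $e$. Let $V$ be the space with basis
$$ z^j\quad(0\le j\le e),\qquad {1\over z-a}\quad(a\in\Lambda). $$
The space $V\otimes{\overline V}$ consists of the sums of products $\phi(z)\overline{\psi(w)}$ with $\phi,\psi\in V$.
It carries the involution $\xi^*(z,{\overline w})=\overline{\xi(w,{\overline z})}$.
On $V$, $V^N$, and $V\otimes{\overline V}$, we let $|\cdot|_1$ denote the sum of the moduli of the coefficients in these bases.
Thus $|\langle\delta,\delta'\rangle|_1\le|\delta|_1|\delta'|_1$, where $\langle\delta,\delta'\rangle$ stands for $\langle\delta(z),\delta'(w)\rangle$.
The symbol $\equiv$ denotes congruence modulo $r$ in the ring obtained from ${\bf C}[z,{\overline w}]$ by inverting
$z-a$ and ${\overline w}-{\overline a}$ for $a\in\Lambda$.

Let $\phi$ be smooth on ${\bf C}$, holomorphic for $|z|>T-1$, and of polynomial growth.
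Let $\phi_\infty$ be the polynomial part of its Laurent series at infinity. The Cauchy--Green formula reads
$$ \phi(z)=\phi_\infty(z)+{1\over\pi}\int{\phi_{\overline z}(\zeta)\over z-\zeta}\,dA(\zeta). $$
We define
$$ R\phi(z)=\phi_\infty(z)+{\epsilon^2\over\pi}\sum_{a\in\Lambda}{\phi_{\overline z}(a)\over z-a}. \eqno (8) $$
The operator $R$ fixes polynomials. If $\phi=O(|z|^e)$, then $R\phi\in V$, and $|R\phi|_1$ is at most a constant times
the $C^1$ norm of $\phi$ on $|z|\le T$. The next result says that $R$ nearly preserves divisibility by $r$.

\begin{proposition} For each identity (6) in our list there is an $\eta\in V\otimes{\overline V}$ such that
$$ \langle Rv,Rp\rangle\equiv F+\eta,\qquad |\eta|_1=O(\epsilon^\infty). \eqno (9) $$
If $v$ and $k$ are holomorphic in $z$ near $a\in\Lambda$, then neither $Rv$ nor $\eta$ has a pole at $z=a$.
\end{proposition}

\begin{proof} The Cauchy--Green formula gives $(z\phi)_\infty=z\phi_\infty+\pi^{-1}\int\phi_{\overline z}\,dA$.
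Hence $R(z\phi)-zR\phi$ is the constant
$$ E\phi={1\over\pi}\Big(\int\phi_{\overline z}\,dA-\epsilon^2\sum_{a\in\Lambda}\phi_{\overline z}(a)\Big). $$
Since $\phi_{\overline z}$ is smooth and supported in $|z|\le T-1$, Poisson summation gives $E\phi=O(\epsilon^\infty)$.
This estimate is uniform in $\tau$, and uniform for $\phi$ in a bounded subset of $C^\infty(\{|z|\le T\})$. By induction,
$$ R(z^i\phi)=z^iR\phi+\sum_{j<i}z^{i-1-j}E(z^j\phi). \eqno (10) $$

Apply $R$ in the variable $z$, and the conjugate operator ${\overline R}$ in the variable $w$, to (6).
The left side becomes $\langle Rv,Rp\rangle-F$. Expand $r$ into monomials, and use (10) first in $z$ and then in $w$.
The right side becomes $r\,(R\otimes{\overline R})k+\eta$. Here $\eta$ is a fixed finite linear combination of terms of the forms
$$ z^{i'}\,(E\otimes{\overline R})(z^{i}{\overline w}^{j}k),\qquad
z^{i}\,{\overline w}^{j'}\,(R\otimes{\overline E})({\overline w}^{j}k), $$
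with all exponents at most $d$.
Because $k$ has growth of order at most $e-d$, these terms lie in $V\otimes{\overline V}$.
Each contains $E$ or ${\overline E}$, and hence has norm $O(\epsilon^\infty)$.
The last assertion follows from (8). \end{proof}

Put $f_0=Rp$. Taking the Hermitian part of (9) for $(v,F)=(p,P)$, we obtain
$$ \langle f_0,f_0\rangle\equiv P+\eta_0,\qquad \eta_0=\eta_0^*,\qquad |\eta_0|_1=O(\epsilon^\infty). \eqno (11) $$
To remove $\eta_0$, we show that the linearized equation can be solved with a loss of only a fixed power of $\epsilon$.
Let $H$ be the real vector space of $\xi\in V\otimes{\overline V}$ with $\xi=\xi^*$.

\begin{proposition} There are real linear maps $J:H\to V^N$ and $\Theta:H\to H$ such that
$$ \langle J\xi,f_0\rangle+\langle f_0,J\xi\rangle\equiv\xi+\Theta\xi \eqno (12) $$
for all $\xi\in H$. Their operator norms satisfy $||J||=O(\epsilon^{-12d-1})$ and $||\Theta||=O(\epsilon^\infty)$.
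\end{proposition}

\begin{proof} We first treat the basis elements $F$ of $V\otimes{\overline W}$. For each of them we find $\delta\in V^N$ and $\eta\in V\otimes{\overline V}$ with
$$ \langle\delta,f_0\rangle\equiv F+\eta,\qquad |\delta|_1=O(\epsilon^{-1}),\qquad |\eta|_1=O(\epsilon^\infty), \eqno (13) $$
uniformly in $F$. If $F$ is a monomial, use (9). If $F={\overline w}^j/(z-a)$, choose from the list an identity for ${\overline w}^j$
that is holomorphic in $z$ near $a$, and divide (9) by $z-a$.
Distinct points of $\Lambda$ are at least $\epsilon$ apart. By partial fractions, division by $z-a$ therefore maps the elements of $V$ without a pole at $a$
into $V$, with norm $O(\epsilon^{-1})$. Thus (13) holds. We extend this choice linearly to $V\otimes{\overline W}$.

The only basis elements of $V\otimes{\overline V}$ lying in neither $V\otimes{\overline W}$ nor $W\otimes{\overline V}$
are those with poles in both variables. For $a,b\in\Lambda$ write
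$$ r(z,{\overline w})=r(a,{\overline b})+(z-a)\,r_1(z,{\overline w})+({\overline w}-{\overline b})\,r_2({\overline w}). $$
The polynomials $r_1$ and $r_2$ have bounded coefficients and degree at most $d$ in each variable. Then
$$ {1\over(z-a)({\overline w}-{\overline b})}\equiv
-{1\over r(a,{\overline b})}\left({r_2({\overline w})\over z-a}+{r_1(z,{\overline w})\over{\overline w}-{\overline b}}\right). \eqno (14) $$
By (7) and (14), every $\xi\in V\otimes{\overline V}$ is congruent to a sum $\xi_1+\xi_2$, with $\xi_1\in V\otimes{\overline W}$ and $\xi_2\in W\otimes{\overline V}$.
Both depend linearly on $\xi$ and have norm $O(\epsilon^{-12d})|\xi|_1$.
If $\xi\in H$, then $\xi\equiv F+F^*$, where $F=(\xi_1+\xi_2^*)/2$ lies in $V\otimes{\overline W}$.
Let $\delta$ and $\eta$ correspond to this $F$ under the linear extension of (13), and put $J\xi=\delta$ and $\Theta\xi=\eta+\eta^*$. \end{proof}

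We can now finish the proof of Theorem 1.1. For $\xi\in H$, formulas (11) and (12) give
$$ \langle f_0+J\xi,f_0+J\xi\rangle\equiv P+\eta_0+\xi+\Theta\xi+\langle J\xi,J\xi\rangle. $$
For small $\epsilon$ we have $||\Theta||+4||J||^2|\eta_0|_1\le1/2$. The map
$$ \xi\mapsto-\eta_0-\Theta\xi-\langle J\xi,J\xi\rangle $$
is then a contraction of the ball $|\xi|_1\le2|\eta_0|_1$ in $H$ into itself.
Let $\xi$ be its fixed point and put $f_1=f_0+J\xi$. We obtain the exact congruence $\langle f_1,f_1\rangle\equiv P$.

Since $p\ne0$, formula (8) shows that $|f_0|_1$ is bounded away from $0$ as $\epsilon\to0$. Also $|J\xi|_1=O(\epsilon^\infty)$.
Hence $f_1\ne0$ for small $\epsilon$.
Put $g=\prod_{a\in\Lambda}(z-a)$ and $f=gf_1$. By (7), with $b=a$, the polynomial $g$ has no zeros on $M$.
Finally, $r$ is relatively prime to $g(z)\overline{g(w)}$, so the congruence yields (1) in the polynomial ring. \qed

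\section{Proofs of Theorem 1.2 and Corollary 1.1}

In one variable the sets $Z_y$ are finite, and the proof above exploits the resulting freedom.
In two variables they contain curves. The span of $f$ along such a curve depends on the curve in an algebraic way,
with degree controlled by the rank.

\begin{proof}[Proof of Theorem 1.2]
The bihomogenization of $r_\theta$ is positive away from the origin.
Quillen's theorem [Q] states that a bihomogeneous polynomial with this property becomes a squared norm after multiplication by a power of the squared Euclidean norm.
Hence $r_\theta$ divides a nonzero squared norm.

Suppose that $r_\theta$ divides $||f||^2$, where $f\ne0$ has $N$ components.
After restricting to a generic two-dimensional subspace, we may assume $n=2$. Since
$$ r_\theta(z,{\overline w})=(\langle z,w\rangle-e^{i\theta})(\langle z,w\rangle-e^{-i\theta}), $$
we have $f(z)\perp f(w)$ whenever $\langle z,w\rangle=e^{i\theta}$.

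For $\xi\ne0$, let $E_\xi$ be the span of the values of $f$ on the line $z_1\xi_1+z_2\xi_2=e^{i\theta}$.
Then $f({\overline\xi})\perp E_\xi$. The generic dimension $k$ of $E_\xi$ therefore satisfies $1\le k\le N-1$.
The Pl\"ucker coordinates of $E_\xi$ depend rationally on $\xi$. Represent them by a polynomial map
$\Phi:{\bf C}^2\to\bigwedge^k{\bf C}^N$ whose components have no common factor, and let $D$ be its degree.

We first bound $D$ from above. Fix a generic $z$, and let $\xi$ vary on the line $\Gamma$ given by $z_1\xi_1+z_2\xi_2=e^{i\theta}$.
The restriction of $\Phi$ to $\Gamma$ has degree $D$ and no zeros.
Put $X=\xi_1\partial/\partial z_2-\xi_2\partial/\partial z_1$. For generic $\xi\in\Gamma$, the Wronskian
$$ f(z)\wedge Xf(z)\wedge\dots\wedge X^{k-1}f(z) $$
is nonzero and represents $E_\xi$. On $\Gamma$ it is therefore a nonzero polynomial multiple of $\Phi$.
Its degree in $\xi$ is at most $k(k-1)/2$. Hence $D\le k(k-1)/2<N^2/2$.

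Next let $(\xi,\eta)$ be a generic pair with $\langle\xi,\eta\rangle=e^{i\theta}$.
The nonzero vector $f({\overline\eta})$ lies in $E_\xi$ and is orthogonal to $E_\eta$.
The Gram determinant $\langle\Phi(\xi),\Phi(\eta)\rangle$ thus vanishes.
By continuity it vanishes whenever $\langle\xi,\eta\rangle=e^{i\theta}$.
Let $\Phi_j$ denote the homogeneous parts of $\Phi$. Put $\xi=e^{i\theta}\eta$ and integrate over the unit sphere to get
$$ \sum_{j=0}^De^{ij\theta}\int||\Phi_j||^2\,d\sigma=0. $$
If $D\theta<\pi$, the numbers $e^{ij\theta}$ lie in an open half-plane bounded by a line through $0$, and the sum cannot vanish.
Therefore $\pi/\theta\le D<N^2/2$. \end{proof}

\begin{proof}[Proof of Corollary 1.1]
Let $n=1$, and suppose that $r$ divides $||F||^2\ne0$.
Write $r=|q|^2r_1$, where $q$ is a polynomial in $z$ and $r_1$ has no nonconstant factor depending on only one variable.
If $r_1$ is constant, then $\lambda(r)=1$.
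Otherwise divide $F$ by the greatest common divisor of its components to obtain $F_1$. Then $r_1$ divides $||F_1||^2$,
whose bihomogenization has no zeros on ${\bf P}^1$. The same is therefore true of $r_1$.
Theorem 1.1 applies to $r_1$, with $M$ empty and $P=0$.
Multiplying the resulting map by $q$ gives $\lambda(r)\le2d+4m+1$, where $m\le d$ is the largest multiplicity of a factor of $r_1$.
This proves the upper bounds in (a) and (b).

The lower bound in (a) is the theorem of [DL] quoted in the introduction. For (b), fix $e$ and consider
the nonzero complex polynomials $r$ of degree at most $d$ in each variable that have a nonzero multiple $Qr$ of rank at most $d$,
with $Q$ of degree at most $e$ in each variable. They form a Zariski closed subset of projective space,
since they are the projection of a Zariski closed set of pairs $([r],[Q])$.
By [DL] this subset does not contain $(1+z{\overline w})^d$. It thus meets the real space of Hermitian polynomials in a set of measure zero.
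Taking the union over $e$ gives $\lambda(r)\ge d+1$ for almost every positive $r$. Almost every $r$ also has no repeated factor, and (b) follows.

For (c), suppose that $r$ has degree at most one and divides $||F||^2\ne0$. Then $r$ has no zeros off the zero set of $F$,
whose complement is connected and dense. Hence $r$ does not change sign.
Being a Hermitian form in $(1,z)$, one of $\pm r$ is then a squared norm of rank at most $n+1$. By [DL], $\lambda(1+||z||^2)=n+1$.
The remaining assertion follows from Theorem 1.2 by letting $\theta$ tend to $0$. \end{proof}

\begin{remark} We do not know whether $L(1,d)=d+1$. The bound $d+1$ does hold in the diagonal case $r=\rho(|z|^2)$,
with $\rho$ of degree $d$ and positive on $[0,\infty)$. By P\'olya's theorem, some nonzero multiple of $\rho$ has non-negative coefficients.
Thus $0$ is a convex combination of the classes of the monomials in the $d$-dimensional space ${\bf R}[x]/(\rho)$,
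and Carath\'eodory's theorem reduces the number of monomials to $d+1$.
Our method cannot go below $2d$ in general. For $r=1+z^d{\overline w}^d$ and $P=0$,
conditions (A) and (B) force two $d$-dimensional subspaces of ${\bf C}^N$ to be orthogonal. \end{remark}

\section{bibliography}

\medskip

[AL] Al Helal, A. and Lebl, J., Hermitian rank in ideal powers, arXiv:2503.05976.

\medskip

[A] Artin, E., \"Uber die Zerlegung definiter Funktionen in Quadrate, {\it Abh. Math. Sem. Univ. Hamburg} 5 (1927).

\medskip

[CD] Catlin, D. and D'Angelo, J., A stabilization theorem for Hermitian forms and applications to holomorphic mappings,
{\it Math. Res. Lett.} 3 (1996), 149--166.

\medskip

[D] D'Angelo, J., Hermitian analogues of Hilbert's $17$-th problem, {\it Adv. Math.} 226 (2011), 4607--4637, arXiv:1012.2479.

\medskip

[DL] D'Angelo, J. and Lebl, J., Pfister's theorem fails in the Hermitian case, {\it Proc. Amer. Math. Soc.} 140 (2012), 1151--1157, arXiv:1010.3215.

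\medskip

[Do] Donaldson, S. K., The approximation of instantons, {\it Geom. Funct. Anal.} 3 (1993), 179--200.

\medskip

[DZ] Drouot, A. and Zworski, M., A quantitative version of the Catlin--D'Angelo--Quillen theorem, {\it Anal. Math. Phys.} 3 (2013), 1--19.

\medskip

[G] Gournay, A., A Runge approximation theorem for pseudo-holomorphic maps, {\it Geom. Funct. Anal.} 22 (2012), 311--351.

\medskip

[HLX] Huang, X., Li, X., and Xiao, M., Non-embeddability into a fixed sphere for a family of compact real algebraic hypersurfaces, arXiv:1405.0778.

\medskip

[LSS] Lov\'asz, L., Saks, M., and Schrijver, A., Orthogonal representations and connectivity of graphs,
{\it Linear Algebra Appl.} 114/115 (1989), 439--454.

\medskip

[M] Meylan, F., Degree of a holomorphic map between unit balls from ${\bf C}^2$ to ${\bf C}^n$, {\it Proc. Amer. Math. Soc.} 134 (2006), 1023--1030.

\medskip

[N] Nash, J., The imbedding problem for Riemannian manifolds, {\it Ann. of Math.} 63 (1956), 20--63.

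\medskip

[Pf] Pfister, A., Zur Darstellung definiter Funktionen als Summe von Quadraten, {\it Invent. Math.} 4 (1967), 229--237.

\medskip

[PS] Putinar, M. and Scheiderer, C., Quillen property of real algebraic varieties, arXiv:1304.0947.

\medskip

[Q] Quillen, D., On the representation of Hermitian forms as sums of squares, {\it Invent. Math.} 5 (1968), 237--242.

\medskip

[TY] To, W.-K. and Yeung, S.-K., Effective isometric embeddings for certain Hermitian holomorphic line bundles,
{\it J. London Math. Soc.} 73 (2006), 607--624.

\end{document}
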